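\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}
\hypersetup{colorlinks,citecolor=blue,linkcolor=blue}

\title{Existence and Sharp Estimates for Piecewise Visual, Linearly Connected Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}{\par\addvspace{12pt}\noindent{\bf Proof:}}{ $\Box$\par\addvspace{12pt}}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
Let $(G,\mathcal P)$ be a countable relatively hyperbolic pair with connected boundary. A metric on the boundary is piecewise visual if it agrees with a given visual metric on the limit set of each vertex group of the maximal peripheral splitting. For every cusp uniform action we give a necessary and sufficient condition for a piecewise visual, linearly connected metric to exist. Such a metric is unique up to bi-Lipschitz equivalence, and it is H\"older equivalent to the visual metric with exponent $1/2$. This exponent is optimal whenever there is a cut point.

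Every pair has a cusped space satisfying the condition. The standard cusped space satisfies it when the peripheral subgroups are virtually polycyclic, but not in general. This extends and corrects a theorem of Haulmark and Mihalik. We also answer their doubling question, by determining exactly when the metric is doubling.
\end{abstract}

\section{Introduction}\label{Intro}

We begin with the main result. Its terms are explained after the corollary.

\begin{theorem}\label{main}
Suppose:

1) The countable group $G$ is hyperbolic relative to a finite collection $\mathcal P$ of infinite subgroups, and $M=\partial(G,\mathcal P)$ is connected and has more than one point.

2) The pair $(G,\mathcal P)$ has a cusp uniform action on the proper hyperbolic geodesic space $X$, and $d_V$ is a visual metric on $\partial X=M$.

Then the function $d_L$ of Definition \ref{dL} is a piecewise visual metric on $M$, for which every element of $G$ is bi-Lipschitz. Moreover:

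(a) There is a constant $C$ with $d_V\leq d_L\leq C\,d_V^{1/2}$. If $M$ has a cut point, then $1/2$ cannot be replaced by a larger exponent.

(b) The following are equivalent:
\begin{enumerate}
\item[(i)] Some piecewise visual metric on $M$ is linearly connected.
\item[(ii)] The metric $d_L$ is linearly connected.
\item[(iii)] Every edge group is linearly connected in $X$.
\end{enumerate}

(c) Every piecewise visual, linearly connected metric on $M$ is bi-Lipschitz to $d_L$.
\end{theorem}

\begin{corollary}\label{mainCor}
Every pair satisfying 1) has a cusped space $X$ such that $d_L$ is linearly connected for every visual metric on $\partial X$. If $G$ and the members of $\mathcal P$ are finitely generated, then $X$ can be taken to be the standard cusped space, provided each edge group is undistorted in its peripheral group or lies in a virtually polycyclic peripheral group.
\end{corollary}

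All metrics on $M$ are required to induce its topology. A metric $d'$ is {\it linearly connected} if, for some constant $L$, any two points $x,y$ are joined by a path of diameter at most $Ld'(x,y)$. A {\it piece} of $M$ is a maximal connected subset that has more than one point and no cut point of its own. The pieces are the limit sets of the non-peripheral vertex groups of the maximal peripheral splitting. A metric is {\it piecewise visual} if it equals $d_V$ on each piece. An {\it edge group} is the stabilizer of a pair $(p,B)$, where $p$ is a parabolic point of the piece $B$. An edge group $E$ is {\it linearly connected in $X$} if each $g\in E$ can be spelled in a fixed finite generating set of $E$ so that no prefix moves the base point of $X$ farther than $g$ does, up to an additive constant. The {\it standard} cusped space is that of D.~Groves and J.~Manning \cite{GM08}, built from word metrics on the peripheral subgroups. Other proper left invariant metrics give other cusped spaces (see \S\ref{Cusped}).

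The metric $d_L$ is due to M.~Haulmark and M.~Mihalik \cite{HM19}. They work with finitely generated groups and the standard cusped space. They assume a splitting of $G$ with infinite, finitely generated vertex and edge groups, in which each member of $\mathcal P$ is a vertex or edge group. Each vertex group not in $\mathcal P$ is assumed hyperbolic relative to its edge groups, which are parabolic, with boundary a Peano continuum without cut points. They prove $d_L\leq Nd_V^{1/4}$, and their Theorem 1.1 asserts that $d_L$ is linearly connected. The argument uses their Theorem 6.1, which requires the cusped space of a vertex group to be quasi-isometrically embedded in that of $G$. This can fail when an edge group is distorted, and the assertion itself needs an additional hypothesis.

\begin{theorem}\label{counter}
Let $P=\langle s,t,u\mid tst^{-1}=s^2,\ utu^{-1}=t^2\rangle$, let $F$ be free on $\{f_1,f_2\}$, and let $G=F\ast_{[f_1,f_2]=s}P$. The pair $(G,\{P\})$ and this splitting satisfy the hypotheses of \cite[Theorem 1.1]{HM19}. If $d_V$ is any visual metric for the standard cusped space, then no linearly connected metric on $\partial(G,\{P\})$ is equal to $d_V$, or even bi-H\"older to $d_V$, on the limit set of $F$.
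\end{theorem}

So condition (iii) cannot be omitted from Theorem \ref{main}, and the change of cusped space in Corollary \ref{mainCor} cannot be avoided. Haulmark and Mihalik also ask whether $d_L$ is doubling when the peripheral subgroups are virtually nilpotent \cite[Question 10.3]{HM19}. The answer is no, already for $\mathcal P=\{\mathbb Z^2\}$, and there is an exact criterion.

\begin{theorem}\label{doub}
Assume 1) and 2). The metric $d_L$ is doubling if and only if $d_V$ is doubling and every edge group has finite index in its peripheral group. In that case the members of $\mathcal P$ are finitely generated and virtually nilpotent. For the standard cusped space, $d_L$ is doubling if and only if the members of $\mathcal P$ are virtually nilpotent and every edge group has finite index. If some edge group has infinite index, then no metric on $M$ is both doubling and linearly connected.
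\end{theorem}

Several earlier results enter the proofs. A.~Dasgupta and G.~C.~Hruska \cite{DH24}, extending work of B.~Bowditch \cite{Bow01}, show that a connected boundary is locally connected and has only parabolic cut points. It is thanks to their theorem that we need no hypotheses on the topology or the splitting. Visual metrics were shown to be linearly connected by M.~Bonk and B.~Kleiner \cite{BK05} for 1-ended hyperbolic groups, and by J.~Mackay and A.~Sisto \cite[Proposition 5.2]{MS20} for standard cusped spaces whose boundary is a Peano continuum without cut points. We use the rescaling idea of the first paper, and we follow the second in treating scales deep in a horoball separately. A cut point prevents a visual metric from being linearly connected \cite[\S5]{GHM24}; the sharpness statement in (a) is a quantitative form of that result. B.~Healy \cite{Hea18} varied the scaling of combinatorial horoballs to obtain inequivalent cusped spaces, and Corollary \ref{mainCor} uses the same freedom.

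Our proof of (a) rests on the inequality
$$d_V(x,p)\,d_V(y,p)\leq C\,r_p\,d_V(x,y),$$
which holds whenever $p$ separates $x$ from $y$. Here $r_p$ is the visual size of the horoball at $p$. The inequality forces the series defining $d_L$ to be comparable to its largest term. For (b), we invert a piece at a parabolic point and obtain a coarse copy of the edge group. Short paths in the piece then come from two kinds of paths in the edge group: those joining two elements, and those escaping to infinity. Condition (iii) supplies the first kind, and a counting argument derives the second kind from the first.

In \S\ref{Split} we describe the pieces and define $d_L$. The hyperbolic estimates are collected in \S\ref{HI}, and linearly connected subgroups are introduced in \S\ref{LCS}. Section \ref{Cusped} examines condition (iii) in cusped spaces and contains the proof of Theorem \ref{counter}. Linear connectedness of the pieces is settled in \S\ref{Pieces}, and the two metrics are compared in \S\ref{Compare}. Theorem \ref{main} and Corollary \ref{mainCor} are assembled in \S\ref{Proof}. Theorem \ref{doub} is proved in \S\ref{Double}.

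\section{Cut Points and the Peripheral Splitting}\label{Split}

Assume hypotheses 1) and 2), and scale $d_V$ so that $M$ has diameter at most $1$. Write $P_p$ for the stabilizer of a parabolic point $p$. There are finitely many orbits of parabolic points, and $P_p$ acts properly and cocompactly on $M-\{p\}$ (see \cite{Bow12} and \cite{Hru10}).

\begin{theorem}\label{DH} (\cite{DH24}, Theorems 1.1 and 1.2)
The continuum $M$ is locally connected and each of its cut points is parabolic. The graph whose vertices are the pieces and the cut points, with each cut point joined to the pieces containing it, is a tree. It is the canonical tree for splittings of $G$ over parabolic subgroups relative to $\mathcal P$.
\end{theorem}

The pieces are the true cyclic elements of the Peano continuum $M$. We use the following classical facts (\cite{Why42}, Chapters III and IV).

\begin{enumerate}
\item[(P1)] A piece is a Peano continuum, and it contains every arc of $M$ whose end points it contains. For each $\eta>0$, only finitely many pieces have diameter at least $\eta$.
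\item[(P2)] Two distinct points lie in a common piece if and only if no point separates them. Distinct pieces $B,B'$ share at most one point, and a shared point $p$ separates $B-\{p\}$ from $B'-\{p\}$.
\item[(P3)] All paths from a point $x$ to a piece $B$ first meet $B$ at the same point $\pi_B(x)$. If $x\notin B$, then $\pi_B(x)$ separates $x$ from the rest of $B$.
\item[(P4)] For $x\neq y$, let $C_{x,y}$ consist of $x$, $y$ and the points separating them. This set is closed and lies on every path from $x$ to $y$. Order it along an arc from $x$ to $y$. Then the points separating two members of $C_{x,y}$ are exactly the members between them.
\end{enumerate}

By Theorem \ref{DH}, any two cut points are joined by a finite sequence of pieces, so only finitely many points separate them. Hence $C_{x,y}$ can accumulate only at $x$ and $y$. List its isolated points in order as $(c_i)$, with $i$ ranging over an interval of integers. We call this the {\it chain} from $x$ to $y$. It either begins at $x$ or converges to $x$ as $i\to-\infty$, and likewise for $y$. Its terms other than $x$ and $y$ are called {\it interior}; they are parabolic points.

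\begin{definition}\label{dL} (Compare \cite{HM19}, Definition 7.3.)
Set $d_L(x,x)=0$. If $(c_i)$ is the chain from $x$ to $y$, set
$$d_L(x,y)=\sum_i d_V(c_i,c_{i+1}).$$
\end{definition}

Let $\gamma$ be an arc from $x$ to $y$, and let $B$ be a piece with $\pi_B(x)\neq\pi_B(y)$. By (P1) and (P3), $\gamma\cap B$ is the subarc from $\pi_B(x)$ to $\pi_B(y)$, and these two points lie in $C_{x,y}$. By (P2) and (P4) they are consecutive, and each consecutive pair comes from exactly one piece. Therefore
\begin{equation}\label{proj}
d_L(x,y)=\sum_B d_V(\pi_B(x),\pi_B(y)),
\end{equation}
where the sum is over all pieces. So $d_L$ satisfies the triangle inequality. It is clear from the definition that $d_L\geq d_V$, with equality on each piece. Finiteness of $d_L$ is proved in \S\ref{Compare}.

\begin{lemma}\label{edge}
There are finitely many $G$-orbits of pairs $(p,B)$, where $p$ is a parabolic point of the piece $B$. Let $E$ be the stabilizer of such a pair. There is a path connected open subset $U$ of $B$, with compact closure in $B-\{p\}$, such that $EU=B-\{p\}$. The group $E$ is infinite and is generated by the finite set $S=\{s\in E: sU\cap U\neq\emptyset\}$.
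\end{lemma}
\begin{proof}
Choose a compact set $K\subset M-\{p\}$ with $P_pK=M-\{p\}$. By (P1), only finitely many pieces contain $p$ and meet $K$. This gives the first assertion. Let $h_1B,\ldots,h_nB$, with $h_i\in P_p$, be the pieces in the $P_p$-orbit of $B$ that meet $K$. Given $x\in B-\{p\}$, choose $h\in P_p$ with $hx\in K$. Then $hB=h_iB$ for some $i$, and $h_i^{-1}h\in E$ carries $x$ into $B\cap h_i^{-1}K$. So $E$ acts properly and cocompactly on $B-\{p\}$.

This space is connected, locally path connected and locally compact, so each of its compact subsets lies in a path connected open set with compact closure. This provides $U$. The set $S$ is finite by properness, and it generates $E$ by connectedness. Finally, $E$ is infinite because $B-\{p\}$ is not compact.
\end{proof}

\section{Inner Products and Horoballs}\label{HI}

This section converts the geometry of $X$ into four estimates on $M$. They are of a standard type; for instance, Lemma \ref{sep} is a variant of the separation estimate in \cite[\S3]{MS20}. We give proofs because we need them for all cusp uniform actions. The symbols $\lesssim$ and $\asymp$ denote inequality and equality up to multiplicative constants. Unless we say otherwise, these constants and the terms $O(1)$ depend only on the action and on $d_V$.

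Let $d$ be the metric of $X$ and $\ast$ a base point. The inner product $(x.y)_w=\frac12(d(w,x)+d(w,y)-d(x,y))$ extends to $x,y\in X\cup\partial X$ (see \cite{BH99}, III.H.3), and
\begin{align}
(x.y)_\ast&\geq\min\{(x.z)_\ast,(z.y)_\ast\}-O(1),\label{hyp}\\
(x.y)_w&=(x.y)_\ast+d(\ast,w)-(x.w)_\ast-(y.w)_\ast+O(1).\label{base}
\end{align}
If $w$ lies on a geodesic ray from $\ast$ to $z\in\partial X$, then
\begin{equation}\label{ray}
(x.w)_\ast=\min\{(x.z)_\ast,d(\ast,w)\}+O(1).
\end{equation}
That $d_V$ is {\it visual} means $d_V(x,y)\asymp a^{-(x.y)_\ast}$ for some fixed $a>1$. This does not depend on the choice of $\ast$.

For $p\in\partial X$ let $\beta_p(w)=2(w.p)_\ast-d(\ast,w)$. Up to $O(1)$, this is the limit of $d(\ast,z)-d(w,z)$ as $z\to p$. Hence for every isometry $g$,
\begin{equation}\label{coc}
\beta_{gp}(gw)=\beta_p(w)-\beta_p(g^{-1}\ast)+O(1).
\end{equation}
A {\it horoball} at $p$ is a set $H$ with $\{\beta_p\geq t+c\}\subset H\subset\{\beta_p\geq t-c\}$ for some numbers $t$ and $c$.

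\begin{definition}
A proper isometric action of $G$ on $X$ is a cusp uniform action of $(G,\mathcal P)$ if $\mathcal P$ represents the conjugacy classes of maximal parabolic subgroups, and there is an equivariant family of disjoint open horoballs $H_p$, one at each parabolic point, such that $G$ acts cocompactly on the complement $X_0$ of their union.
\end{definition}

Take $\ast\in X_0$. By (\ref{coc}), one value of $c$ serves for all $H_p$. Let $t_p$ be the corresponding value of $t$. Since $\ast\notin H_p$, we may enlarge $c$ and assume $t_p\geq0$. Evaluating (\ref{coc}) on the frontier of $H_p$ gives
\begin{equation}\label{level}
\beta_p(g^{-1}\ast)=t_p-t_{gp}+O(1)\qquad(g\in G).
\end{equation}
For $x,y\in M-\{p\}$, $z\in M$ and $0<r\leq1$, define
$$r_p=a^{-t_p}\leq1,\quad D_p(x,y)=\frac{r_p\,d_V(x,y)}{d_V(x,p)\,d_V(y,p)},\quad h_p(z,r)=\frac{r\,r_p}{(r+d_V(z,p))^2}.$$
The function $D_p$ is the inversion of $d_V$ at $p$. The number $h_p(z,r)$ measures how deep the ray toward $z$ is in $H_p$ at scale $r$. By the triangle inequality,
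\begin{equation}\label{inv}
\frac{r_p}{d_V(x,p)}-\frac{r_p}{d_V(y,p)}\leq D_p(x,y)\leq\frac{r_p}{d_V(x,p)}+\frac{r_p}{d_V(y,p)}.
\end{equation}

\begin{lemma}\label{sep}
If $p\neq q$ are parabolic points, then $r_pr_q\lesssim d_V(p,q)^2$.
\end{lemma}
\begin{proof}
A geodesic line from $p$ to $q$ contains a point $w\notin H_p\cup H_q$. As $(p.q)_w=O(1)$, equation (\ref{base}) gives $2(p.q)_\ast=\beta_p(w)+\beta_q(w)+O(1)\leq t_p+t_q+O(1)$.
\end{proof}

\begin{lemma}\label{equi}
For all $g\in G$, all parabolic $p$ and all $x,y\neq p$, we have $D_{gp}(gx,gy)\asymp D_p(x,y)$.
\end{lemma}
\begin{proof}
Assume $x\neq y$ and let $I(w)=(x.y)_w-(x.p)_w-(y.p)_w$. Then $D_p(x,y)\asymp a^{-t_p-I(\ast)}$ and $D_{gp}(gx,gy)\asymp a^{-t_{gp}-I(g^{-1}\ast)}$. Three applications of (\ref{base}) give $I(w)=I(\ast)+\beta_p(w)+O(1)$. Now use (\ref{level}).
\end{proof}

\begin{lemma}\label{zoom}
For each $T\geq1$ there is $C_T\geq 1$ with the following property. If $h_p(z,r)\leq T$ for all parabolic $p$, then there is $g\in G$ such that for all $x,y\in M$, the number $d_V(gx,gy)$ is within a factor $C_T$ of
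$$\frac{r\,d_V(x,y)}{(r+d_V(x,z))(r+d_V(y,z))}.$$
\end{lemma}
\begin{proof}
Let $s\mapsto w_s$ be a geodesic ray from $\ast$ to $z$, and let $w=w_t$, where $r=a^{-t}$. By (\ref{ray}), $a^{-(x.w)_\ast}\asymp r+d_V(x,z)$. So by (\ref{base}) the displayed quantity is comparable to $a^{-(x.y)_w}$. It suffices to find $g$ with $d(gw,\ast)$ bounded in terms of $T$. By cocompactness, it suffices to bound $d(w,X_0)$.

Suppose $w\in H_p$. We have $a^{\beta_p(w)-t_p}\asymp h_p(z,r)\leq T$. Also, by (\ref{ray}),
$$\beta_p(w_s)=2\min\{s,(z.p)_\ast\}-s+O(1).$$
Move from $w$ along the ray, backward if $t\leq(z.p)_\ast$ and forward otherwise. Then $\beta_p$ decreases at unit rate, up to $O(1)$. Since $\ast\notin H_p$, we meet the frontier of $H_p$ within distance $\log_aT+O(1)$. This frontier lies in $X_0$.
\end{proof}

For $g\in G$ let $\|g\|=a^{d(\ast,g\ast)/2}$. Then $\|g\|=\|g^{-1}\|\geq1$, and for each $R$ only finitely many $g$ have $\|g\|\leq R$.

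\begin{lemma}\label{orbit}
Let $p$ be parabolic and let $K\subset M-\{p\}$ be compact. For $g,h\in P_p$ and $x,y\in K$, with constants depending also on $p$ and $K$,
$$d_V(gx,p)\asymp\|g\|^{-1}\qquad\hbox{and}\qquad 1+D_p(gx,hy)\asymp\|g^{-1}h\|.$$
There is $Q=Q(p)\geq 1$ with $\|gh\|\leq Q\max\{\|g\|,\|h\|\}$ for all $g,h\in P_p$.
\end{lemma}
\begin{proof}
Let $w=g^{-1}\ast$. By (\ref{level}), $(w.p)_\ast=\frac12d(\ast,w)+O(1)$. Since $(x.p)_\ast$ is bounded on $K$, inequality (\ref{hyp}) bounds $\min\{(x.w)_\ast,(w.p)_\ast\}$. As $(x.w)_\ast\leq d(\ast,w)=2(w.p)_\ast+O(1)$, it follows that $(x.w)_\ast$ is bounded. By (\ref{base}), the number $(gx.p)_\ast=(x.p)_w$ differs from $\frac12d(\ast,w)$ by a bounded amount. This is the first estimate.

For the second we may take $g=1$, by Lemma \ref{equi}. Then $D_p(x,hy)\asymp d_V(x,hy)\|h\|$. Here $d_V(x,hy)\leq1$, and $d_V(x,hy)\geq\frac12d_V(K,p)$ once $\|h\|$ is large. The second estimate follows.

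Finally, fix any $x\neq p$. The two estimates and (\ref{inv}) give
$$\|gh\|\asymp1+D_p(g^{-1}x,hx)\lesssim\|g\|+\|h\|.$$
\end{proof}

\section{Linearly Connected Subgroups}\label{LCS}

\begin{definition}\label{lcs}
A subgroup $E$ of $P_p$, with finite symmetric generating set $S$, is linearly connected in $X$ if there is $A_0\geq1$ such that every $g\in E$ is joined to $1$, in the Cayley graph of $(E,S)$, by a path whose vertices $k$ all satisfy $\|k\|\leq A_0\|g\|$.
\end{definition}

Changing $S$ or $\ast$ only changes $A_0$. In particular the property is invariant under conjugation in $G$. (A related notion, connectedness of a subgroup in asymptotic cones, is studied by A.~Jarnevic \cite{Jar22}.)

For a word metric, a geodesic line through $g$ provides a ray from $g$ that stays far from $1$. Geodesics of $E$ are of no help when distance is measured in $X$. We use instead a counting argument of the kind familiar from the theory of ends.

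\begin{lemma}\label{escape}
Suppose $E\leq P_p$ is infinite and linearly connected in $X$. There is $c>0$ such that every $g\in E$ is the initial vertex of an infinite simple path in the Cayley graph of $E$ whose vertices $k$ all satisfy $\|k\|\geq c\|g\|$.
\end{lemma}
\begin{proof}
Let $c=1/(2QA_0)$, with $Q$ as in Lemma \ref{orbit}, and let $t=c\|g\|$. If $t\leq1$, any infinite simple path from $g$ will do. Otherwise, let $N$ be the component of $1$ in the subgraph spanned by $\{k\in E:\|k\|\leq A_0t\}$. It is finite and connected, and it contains every $k\in E$ with $\|k\|\leq t$. If $gN$ met $N$, we would have $\|g\|\leq QA_0t=\|g\|/2$. So $gN\cap N=\emptyset$. It suffices to show that the component $W$ of $E-N$ containing $g$ is infinite.

Suppose $W$ is finite. Let $\widehat N$ be the union of $N$ with the finite components of $E-N$. This is a finite set properly containing $W$. Since $gN$ is connected, $gN\subset W$. The set $E-W$ is infinite, and it is connected because every component of $E-N$ is adjacent to the connected set $N$. So $E-W$ lies in an infinite component of $E-gN$. Hence $g\widehat N\subset W\subsetneq\widehat N$, which is impossible for a finite set.
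\end{proof}

\section{Cusped Spaces and Distortion of Edge Groups}\label{Cusped}

Give each $P\in\mathcal P$ a proper left invariant metric, and write $|g|$ for the distance from $1$ to $g\in P$. Take the Cayley graph of $G$ with respect to a finite set which, together with the members of $\mathcal P$, generates $G$. To each coset $gP$ attach, along level $0$, the graph with vertex set $gP\times\{0,1,2,\ldots\}$ and the following edges. A vertical edge joins $(h,k)$ to $(h,k+1)$. A horizontal edge joins $(h,k)$ to $(h',k)$ when $0<|h^{-1}h'|\leq2^k$. We call the result a {\it cusped space}, and take the identity vertex as $\ast$. It is {\it standard} if $G$ is finitely generated and the metrics are word metrics for finite generating sets.

\begin{theorem}\label{cusp} (\cite{GM08}, Theorem 3.25, for word metrics; \cite{Hru10}, \S4, in general)
Every cusped space of a countable relatively hyperbolic pair $(G,\mathcal P)$ is proper and hyperbolic, and the action of $(G,\mathcal P)$ on it is cusp uniform.
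\end{theorem}

\begin{lemma}\label{log}
In a cusped space, $\|g\|\asymp(1+|g|)^{\theta}$ for $g\in P\in\mathcal P$, where $\theta=\log_2a$. So a finitely generated subgroup $E\leq P$ is linearly connected in $X$ if and only if the following holds.
\begin{enumerate}
\item[$(\dagger)$] There is a constant $K$ such that every $g\in E$ is joined to $1$, in a fixed Cayley graph of $E$, through elements $k$ with $|k|\leq K(1+|g|)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $n=d(\ast,g)$. We must show $n=2\log_2(1+|g|)+O(1)$. For the upper bound, go up to level $\lceil\log_2(1+|g|)\rceil$, across, and down. For the lower bound, note that the vertical rays over $1$ and $g$ are geodesics and are eventually adjacent. By thin triangles there is a constant $C$ such that $d((1,k),(g,k))\leq C$ for all $k\geq n/2$. Take $k=\lceil n/2+C\rceil+1$. A path of length at most $C$ between these two points stays in the horoball over $P$, at levels at most $k+C$. Hence $|g|\leq C2^{k+C}\lesssim2^{n/2}$.
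\end{proof}

For a word metric on $P$, condition $(\dagger)$ holds if $E$ is undistorted: use geodesics of $E$. In the other direction, $(\dagger)$ implies that $E$ is at most exponentially distorted, since a simple path in a ball is no longer than the cardinality of the ball. A change of metric always achieves $(\dagger)$.

\begin{proposition}\label{concave}
Every pair satisfying hypothesis 1) has a cusped space in which all edge groups are linearly connected.
\end{proposition}
\begin{proof}
By Lemma \ref{edge}, there are finitely many edge groups $E_1,\ldots,E_m$ up to conjugacy, and they are finitely generated. We may assume each lies in a member of $\mathcal P$. Fix their Cayley graphs. Since $G$ is countable, it has a proper left invariant metric, with length function $|\cdot|_0$. For each $t$, choose $f(t)$ so that every $g\in E_i$ with $|g|_0\leq t$ is joined to $1$ in $E_i$ through elements of length at most $f(t)$. This is possible because there are only finitely many such $g$.

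Set $t_0=0$, $t_1=1$ and $t_{n+1}=\max\{f(t_n),2t_n\}$ for $n\geq1$. Let $\phi(t_n)=n$, and extend $\phi$ linearly between these values. The gaps $t_{n+1}-t_n$ do not decrease, so $\phi$ is concave, increasing and unbounded. Hence $|g|=\phi(|g|_0)$ defines a proper left invariant metric, which we restrict to the members of $\mathcal P$. If $g\in E_i$ and $t_{n-1}\leq|g|_0\leq t_n$, then $g$ is joined to $1$ in $E_i$ through elements $k$ with $|k|\leq n+1\leq|g|+2$. So $(\dagger)$ holds.
\end{proof}

Subgroups of polycyclic groups can be exponentially distorted. Even so, no change of metric is needed for them.

\begin{proposition}\label{poly}
If $P$ is virtually polycyclic and $|\cdot|$ is a word length, then every subgroup $E\leq P$ satisfies $(\dagger)$.
\end{proposition}
\begin{proof}
We may replace $P$ by a finite index subgroup, and $E$ by its intersection with that subgroup. So we may assume $P$ is a cocompact lattice in a simply connected solvable Lie group $\mathbf L$, of dimension $m$. If $\mathbf N$ is the nilradical, then $\mathbf L/\mathbf N$ is a vector group in which $P$ has discrete image. Every discrete subgroup of $\mathbf N$ is cocompact in some closed connected subgroup of $\mathbf N$. These are theorems of Malcev, Mostow and Wang; see \cite{Rag72}, Chapters II--IV.

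Let $\mathfrak l$ and $\mathfrak n$ be the Lie algebras, and let $\mathfrak c$ be a Cartan subalgebra of $\mathfrak l$. Then $\mathfrak c$ is nilpotent, $[\mathfrak l,\mathfrak l]\subset\mathfrak n$ and $\mathfrak l=\mathfrak n+\mathfrak c$. Fix a norm on $\mathfrak l$. The exponentials of the closed unit balls of $\mathfrak n$ and $\mathfrak c$ together form a compact generating set of $\mathbf L$. Its word length is bounded on compact sets and is comparable to $|\cdot|$ on $P$, so we denote it by $|\cdot|$ as well. For $g\in\mathbf N$ let $g^t=\exp(t\log g)$.

\begin{claim}\label{roots}
There is $K_1$ such that $|g^t|\leq K_1|g|$ for all $g\in\mathbf N$ and $t\in[0,1]$.
\end{claim}
\begin{proof}
Let $n=|g|$. Write $g=\prod_{i=1}^n\exp(X_i)\exp(Y_i)$, with $X_i\in\mathfrak n$ and $Y_i\in\mathfrak c$ of norm at most $1$. For $\tau\in[0,1]$ put
$$u(\tau)=\prod_i\exp(\tau X_i)\exp(Y_i),\qquad v(\tau)=\prod_i\exp(\tau Y_i),$$
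and $f(\tau)=u(\tau)u(0)^{-1}v(\tau)$. Then $f(0)=1$, $f(1)=g$ and $|f(\tau)|\leq4n$.

Since $\mathbf N$ is normal, $u(\tau)u(0)^{-1}=\prod_i\exp(\tau X_i')$ for some $X_i'\in\mathfrak n$. Since $g\in\mathbf N$, we have $\sum_iY_i\in\mathfrak n$. The Baker--Campbell--Hausdorff formula in $\mathfrak c$ then shows that $v(\tau)$ is the exponential of an $\mathfrak n$-valued polynomial of degree at most $m$. The same formula in $\mathfrak n$ gives, with $q=m^2$,
$$f(\tau)=\exp\Big(\sum_{j=1}^q\tau^jZ_j\Big)\qquad\hbox{for some }Z_1,\ldots,Z_q\in\mathfrak n.$$

Let $\mathbf F$ be the simply connected Lie group whose Lie algebra is free nilpotent of class $m$ on $z_1,\ldots,z_q$. Let $\Sigma$ be the compact set of elements $\exp(\pm\sum_j\tau^jz_j)$ with $\tau\in[0,1]$. By the Vandermonde determinant, the sums of $q$ points of the curve $(\tau,\ldots,\tau^q)$ fill a set with interior in $\mathbb R^q$. So $\Sigma$ generates the abelianization $\mathbb R^q$ of $\mathbf F$. Since $\mathbf F$ is nilpotent, $\Sigma$ generates $\mathbf F$. By Baire's theorem some power of $\Sigma$ has interior, so every compact set lies in a power of $\Sigma$. Choose $K_0=K_0(m)$ with $\exp(t\sum_jz_j)\in\Sigma^{K_0}$ for all $t\in[0,1]$.

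Apply the homomorphism $\mathbf F\to\mathbf N$ defined by $z_j\mapsto Z_j$. It expresses $g^t$ as a product of $K_0$ elements $f(\tau)^{\pm1}$. Thus $|g^t|\leq4K_0n$.
\end{proof}

The image of $E$ in $\mathbf L/\mathbf N$ is a discrete subgroup of a vector group. Lift a basis to $e_1,\ldots,e_l\in E$. Any $g\in E$ is then $e_1^{k_1}\cdots e_l^{k_l}g'$, with $g'\in E\cap\mathbf N$ and $\sum_i|k_i|\lesssim|g|$. Hence $|g'|\lesssim|g|$, and it remains to join $1$ to $g'$.

The path $(g')^t$, $t\in[0,1]$, lies in a fixed closed connected subgroup in which $E\cap\mathbf N$ is cocompact. Subdivide it finely and replace each subdivision point by a nearby element of $E\cap\mathbf N$. This gives a sequence from $1$ to $g'$ whose increments lie in a fixed finite subset of $E$. By Claim \ref{roots}, its terms have length at most $K_1|g'|+O(1)$. This proves $(\dagger)$.
\end{proof}

The group in Theorem \ref{counter} has the same form as an example in the introduction of \cite{MS20}, where $P$ is the Heisenberg group. By Proposition \ref{poly}, that choice of $P$ would not serve here.

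\begin{proof} {\bf (Of Theorem \ref{counter})}
The group $P$ is an iterated HNN extension of $\langle s\rangle\cong\mathbb Z$. The group $F$, as the fundamental group of a punctured torus, is hyperbolic relative to $\langle s\rangle$ with boundary a circle. By \cite[Theorem 0.1(2) and \S2]{Dah03}, $G$ is hyperbolic relative to $P$, and its boundary $M$ is obtained by gluing copies of this circle at parabolic points, in the pattern of the Bass--Serre tree, and adding the ends of the tree. So $M$ is connected, the hypotheses of \cite[Theorem 1.1]{HM19} hold, and the limit circle $B$ of $F$ is a piece.

Let $p\in B$ be the fixed point of $P$. The element $s$ acts on the line $B-\{p\}$ as a translation. Fix a point $x_0$ on this line and put $x_k=s^kx_0$. By Lemmas \ref{orbit} and \ref{log},
$$d_V(x_k,p)\asymp(1+|s^k|)^{-\theta}.$$
Let $m=2^{2^n}$. Since $t^{2^n}=u^ntu^{-n}$ and $s^m=t^{2^n}st^{-2^n}$, we have $|s^m|\leq4n+3$. A ball of radius $R$ in $P$ has at most $7^R$ elements, so some $k$ with $0<k<m$ has $|s^k|\gtrsim2^n$. Thus $d_V(x_k,p)\lesssim2^{-n\theta}$.

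Any path in $M$ from $x_k$ to $p$ contains an arc between these points, and this arc lies in $B$ by (P1). It therefore passes through $x_0$ or $x_m$. Both points are at $d_V$-distance $\gtrsim n^{-\theta}$ from $p$. If $d'$ is a linearly connected metric on $M$ and $d_V^{\alpha}\lesssim d'\lesssim d_V^{\beta}$ on $B$, with $\alpha,\beta>0$, we conclude that $n^{-\theta\alpha}\lesssim2^{-n\theta\beta}$. This is false for large $n$.
\end{proof}

\section{Linearly Connected Limit Sets of Vertex Groups}\label{Pieces}

We return to an arbitrary cusp uniform action. The point of part (2) below is that one constant serves for all pieces.

\begin{theorem}\label{pieces}
(1) If a piece $B$ is linearly connected with respect to $d_V$, then for each parabolic $p\in B$ the stabilizer of $(p,B)$ is linearly connected in $X$.

(2) If every edge group is linearly connected in $X$, then there is $L$ such that any two points $x,y$ of any piece $B$ are joined by a path in $B$ of $d_V$-diameter at most $Ld_V(x,y)$.
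\end{theorem}

\begin{proof} {\bf (Of part (1))}
Let $E$, $U$ and $S$ be as in Lemma \ref{edge}, and fix $x_0\in U$. We apply Lemma \ref{orbit} to the closure of $U$. Given $g\in E$, put $x=hx_0$ and $y=hgx_0$ for $h\in E$. Then $D_p(x,y)\lesssim\|g\|$, and so
$$\frac{d_V(x,y)}{d_V(x,p)}=\frac{D_p(x,y)\,d_V(y,p)}{r_p}\longrightarrow0\qquad\hbox{as }\|h\|\to\infty.$$
Let $L$ be the linear connectivity constant of $B$. Choose $h$ with $Ld_V(x,y)\leq\frac12d_V(x,p)$, and a path $J\subset B$ from $x$ to $y$ of diameter at most $Ld_V(x,y)$. Each $z\in J$ has $d_V(z,p)\geq\frac13d_V(y,p)$, so $D_p(x,z)\leq3LD_p(x,y)\lesssim L\|g\|$.

Consider the elements $k\in E$ for which $hkU$ meets $J$. By Lemma \ref{orbit} they satisfy $\|k\|\lesssim L\|g\|$. They include $1$ and $g$. They span a connected subgraph of the Cayley graph of $(E,S)$, because the open sets $hkU$ cover the connected set $J$.
\end{proof}

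Part (2) needs two lemmas about scales deep in a horoball, and one about the remaining scales.

\begin{lemma}\label{miss}
There is $A_1$ such that $D_p(x,y)\leq A_1$ whenever $x$ and $y$ lie in a piece $B$ that does not contain the parabolic point $p$.
\end{lemma}
\begin{proof}
By Lemma \ref{equi}, we may assume that $p$ is one of finitely many points and that $x$ lies in a fixed compact set $K\subset M-\{p\}$. All but finitely many pieces have diameter less than $\frac12d_V(K,p)$. So there is $\eta>0$ such that each piece which meets $K$ and misses $p$ is at distance at least $\eta$ from $p$. Then $D_p(x,y)\leq\eta^{-2}$.
\end{proof}

\begin{lemma}\label{paths}
Suppose every edge group is linearly connected in $X$. There is $A\geq1$ such that for every piece $B$, every parabolic $p\in B$ and all $u,v\in B-\{p\}$:

(i) There is a path in $B-\{p\}$ from $u$ to $v$ whose points $z$ satisfy $D_p(u,z)\leq A(1+D_p(u,v))$.

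(ii) There is a path in $B$ from $u$ to $p$ whose points $z\neq p$ satisfy $1+D_p(v,z)\geq D_p(u,v)/A$.
\end{lemma}
\begin{proof}
By Lemmas \ref{edge} and \ref{equi}, it suffices to treat one pair $(p,B)$. Take $E$, $U$ and $S$ from Lemma \ref{edge}, and choose $g,h\in E$ with $u\in gU$ and $v\in hU$. If $k$ and $k'$ are adjacent in the Cayley graph, then the path connected sets $kU$ and $k'U$ meet.

For (i), join $g$ to $h$ through vertices $k_i$ with $\|g^{-1}k_i\|\leq A_0\|g^{-1}h\|$. There is a path from $u$ to $v$ in $\bigcup_ik_iU$, and Lemma \ref{orbit} gives the bound.

For (ii), apply Lemma \ref{escape} to $h^{-1}g$ and translate by $h$. This gives an infinite simple path $g=k_0,k_1,\ldots$ with $\|h^{-1}k_i\|\geq c\|h^{-1}g\|$. Run a path from $u$ through the sets $k_iU$ in order. Since $\|k_i\|\to\infty$, Lemma \ref{orbit} shows that this path converges to $p$. The same lemma gives the bound.
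\end{proof}

\begin{lemma}\label{avoid}
Let $B$ be a piece and $\eta>0$. There is $\eta'>0$ such that whenever $u,v,\xi\in B$ and $d_V(\xi,\{u,v\})\geq\eta$, some path in $B$ from $u$ to $v$ stays at distance at least $\eta'$ from $\xi$.
\end{lemma}
\begin{proof}
Otherwise there are triples $(u_n,v_n,\xi_n)$ for which $\eta'=1/n$ fails, converging to some $(u,v,\xi)$. The set $B-\{\xi\}$ is open and connected in $B$, so it contains a path from $u$ to $v$. For large $n$, local path connectivity lets us extend this to a path from $u_n$ to $v_n$ that stays a fixed distance from $\xi_n$. This is a contradiction.
\end{proof}

\begin{proof} {\bf (Of part (2))}
Let $T=\max\{A_1,4A\}$. Let $x\neq y$ be points of a piece $B$, and put $r=d_V(x,y)$.

\medskip
\noindent{\bf Case 1.} Assume $h_p(x,r)\leq T$ for all parabolic $p$.

Take $g$ from Lemma \ref{zoom} with $z=x$. Then $d_V(gx,gy)\geq1/(2C_T)$, so $gB$ belongs to a fixed finite set of pieces. Let $\eta'$ be given by Lemma \ref{avoid} for all of these pieces, with $\eta=1/(4C_T)$. Fix $R\geq3$ with $2C_T/R<\eta'$, and let
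$$Y=\{u\in B:d_V(u,x)\geq Rr\}.$$
By Lemma \ref{zoom}, the set $gY$ has diameter at most $2C_T/R$, and its points are at distance at least $\eta$ from $gx$ and $gy$. If $Y\neq\emptyset$, apply Lemma \ref{avoid} with $\xi\in gY$ to get a path in $gB$ from $gx$ to $gy$ that misses $gY$. So in any event $x$ and $y$ are joined in $B-Y$, which has diameter at most $2Rr$.

\medskip
In the remaining cases $h_p(x,r)>T$ for some $p$. If $p\notin\{x,y\}$, then $D_p(x,y)\geq h_p(x,r)>T$. So $p\in B$, by Lemma \ref{miss}.

\medskip
\noindent{\bf Case 2.} Assume $h_p(x,r)>T$ and $d_V(x,p)\geq8Ar$.

Then $d_V(y,p)\geq\frac12d_V(x,p)$. The points $z$ of the path from $x$ to $y$ given by Lemma \ref{paths}(i) satisfy $D_p(x,z)\leq2AD_p(x,y)$. This says
$$d_V(x,z)\leq2Ar\,\frac{d_V(z,p)}{d_V(y,p)}\leq4Ar\,\frac{d_V(x,p)+d_V(x,z)}{d_V(x,p)}\leq4Ar+\frac12d_V(x,z).$$
So the path stays within $8Ar$ of $x$.

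\medskip
\noindent{\bf Case 3.} Assume $h_p(x,r)>T$ and $d_V(x,p)<8Ar$.

We join $x$ to $y$ through $p$. Let $u\in\{x,y\}$ with $u\neq p$. As $d_V(u,p)\leq9Ar$, it suffices to find a path in $B$ from $u$ to $p$ that misses
$$Y=\{z\in B:d_V(z,p)\geq8A\,d_V(u,p)\}.$$
We may assume $Y$ contains a point $v$. Put $\lambda=r_p/d_V(u,p)$, so that $\lambda\geq h_p(x,r)>4A$. By (\ref{inv}), $D_p(u,v)\geq\lambda/2$, and for every $z\in Y$,
$$1+D_p(v,z)\leq1+\frac{\lambda}{4A}<\frac{\lambda}{2A}\leq\frac{D_p(u,v)}{A}.$$
So the path of Lemma \ref{paths}(ii) misses $Y$.
\end{proof}

\section{Sharp Comparison of the Two Metrics}\label{Compare}

No hypothesis on the edge groups is made in this section.

\begin{theorem}\label{holder}
If $(c_i)$ is the chain from $x$ to $y$, then
$$d_L(x,y)\lesssim\max_i d_V(c_i,c_{i+1})\lesssim d_V(x,y)^{1/2}.$$
\end{theorem}

The proof uses two lemmas.

\begin{lemma}\label{cut}
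There is $C_1$ such that whenever $p$ separates $x$ from $y$,
\begin{equation}\label{key}
d_V(x,p)\,d_V(y,p)\leq C_1r_p\,d_V(x,y),
\end{equation}
and consequently
\begin{equation}\label{min}
\min\{d_V(x,p),d_V(y,p)\}\leq2C_1r_p.
\end{equation}
\end{lemma}
\begin{proof}
Inequality (\ref{key}) says that $D_p(x,y)$ is bounded below. By Lemma \ref{equi}, we may assume that $p$ is one of finitely many points and that $x$ lies in a fixed compact set $K\subset M-\{p\}$. The components of $M-\{p\}$ are open. So there is $\eta>0$ such that each $\eta$-ball centered in $K$ lies in one component. Then $d_V(x,y)\geq\eta$, and $D_p(x,y)\geq r_p\eta$. For (\ref{min}), use $d_V(x,y)\leq2\max\{d_V(x,p),d_V(y,p)\}$.
\end{proof}

\begin{lemma}\label{count}
For each $\Lambda\geq1$ there is $N(\Lambda)$ such that, for every chain and every $s>0$, at most $N(\Lambda)$ interior terms $c$ satisfy $s/\Lambda\leq r_c\leq\Lambda s$.
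\end{lemma}
\begin{proof}
Suppose there are $2n+1$ such terms, and let $p$ be the middle one. It separates the $n$ earlier ones from the $n$ later ones. By (\ref{min}), one of these two sets lies entirely within $2C_1r_p$ of $p$. Call it $Y$. By Lemma \ref{sep}, distinct points of $Y$ are at distance $\gtrsim s/\Lambda\geq r_p/\Lambda^2$.

We have $h_p(p,r_p)=1$, and Lemma \ref{sep} gives $h_q(p,r_p)\lesssim1$ for all $q\neq p$. So Lemma \ref{zoom} applies with $z=p$, $r=r_p$ and a fixed $T$. It gives $g\in G$ such that distinct points of $gY$ are at distance $\gtrsim\Lambda^{-2}$. Since $M$ is compact, this bounds $n$ in terms of $\Lambda$.
\end{proof}

\begin{proof} {\bf (Of Theorem \ref{holder})}
Put $\ell_i=d_V(c_i,c_{i+1})$, and write $r_j$ for $r_{c_j}$. We claim that the number of $i$ with $s/2<\ell_i\leq s$ is bounded independently of $s$ and of the chain. Summing over dyadic values of $s$ then gives the first inequality.

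Let $i_1<\cdots<i_m$ be such indices, and let $i_1<j\leq i_m$. One of $c_{i_1},c_{i_1+1}$ is at distance more than $s/4$ from $c_j$, and that point strictly precedes $c_j$. Likewise one of $c_{i_m},c_{i_m+1}$ is at distance more than $s/4$ from $c_j$, and strictly follows it. So $r_j\geq s/(8C_1)$, by (\ref{min}). For $i\in\{i_2,\ldots,i_{m-1}\}$, this applies to $j=i$ and to $j=i+1$. On the other hand, $r_ir_{i+1}\lesssim s^2$ by Lemma \ref{sep}. Hence $r_i\asymp s$, and Lemma \ref{count} bounds $m-2$. This proves the claim.

By (\ref{key}), each interior term is within $(C_1d_V(x,y))^{1/2}$ of $x$ or of $y$. So every $\ell_i$ is at most $d_V(x,y)+2(C_1d_V(x,y))^{1/2}$. As $d_V\leq1$, the second inequality follows.
\end{proof}

The loss of a square root is not special to $d_L$. It is forced by linear connectedness.

\begin{proposition}\label{sharp}
Suppose $M$ has a cut point. Let $d'$ be either $d_L$ or any linearly connected metric on $M$. If $d_V^{\alpha}\lesssim d'\lesssim d_V^{\beta}$ with $\alpha,\beta>0$, then $\beta\leq\alpha/2$.
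\end{proposition}
\begin{proof}
In either case, (P4) gives a constant $L$ such that
\begin{equation}\label{through}
d'(x,p)\leq Ld'(x,y)\qquad\hbox{whenever $p$ separates $x$ from $y$.}
\end{equation}
Fix such points $p,x,y$, and let $g\in P_p$. Then $p$ separates $gx$ from $gy$. By Lemma \ref{orbit}, both points are at $d_V$-distance $\asymp\|g\|^{-1}$ from $p$. By Lemma \ref{equi}, $D_p(gx,gy)\asymp1$, so $d_V(gx,gy)\asymp\|g\|^{-2}$. Now (\ref{through}) gives $\|g\|^{-\alpha}\lesssim\|g\|^{-2\beta}$. Let $\|g\|\to\infty$.
\end{proof}

\section{When the Piecewise Visual Metric is Linearly Connected}\label{Proof}

\begin{proof} {\bf (Of Theorem \ref{main})}
By \S\ref{Split} and Theorem \ref{holder}, $d_L$ is a metric with $d_V\leq d_L\lesssim d_V^{1/2}$. So it induces the topology of $M$ and is piecewise visual. Each $g\in G$ is bi-Lipschitz for $d_V$ and satisfies $\pi_{gB}(gx)=g\pi_B(x)$. By (\ref{proj}), it is bi-Lipschitz for $d_L$. Proposition \ref{sharp}, with $\alpha=1$, completes the proof of (a).

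In (b), it is clear that (ii) implies (i). Assume (i). A path between two points of a piece contains an arc between them, and this arc lies in the piece by (P1). So each piece is linearly connected with respect to $d_V$. Theorem \ref{pieces}(1) gives (iii).

Assume (iii), and let $(c_i)$ be the chain from $x$ to $y$. By Theorem \ref{pieces}(2), the points $c_i$ and $c_{i+1}$ are joined, within their common piece, by a path $\gamma_i$ of diameter at most $Ld_V(c_i,c_{i+1})$. This diameter is the same for $d_V$ and for $d_L$. If the chain is infinite in some direction, then the paths $\gamma_i$ converge uniformly to the corresponding end point. So they concatenate to a path from $x$ to $y$, whose $d_L$-diameter is at most
$$\sum_iLd_V(c_i,c_{i+1})=Ld_L(x,y).$$
This is (ii).

For (c), let $d'$ be piecewise visual and linearly connected with constant $L$. The triangle inequality and continuity give $d'\leq d_L$. Every path from $x$ to $y$ contains the chain, so $d_V(c_i,c_{i+1})=d'(c_i,c_{i+1})\leq Ld'(x,y)$ for all $i$. By Theorem \ref{holder}, $d_L\lesssim Ld'$.
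\end{proof}

\begin{proof} {\bf (Of Corollary \ref{mainCor})}
By Theorems \ref{cusp} and \ref{main}(b), we only need to check condition (iii). Proposition \ref{concave} does this for the first statement. For the second, use Lemma \ref{log}: undistorted subgroups satisfy $(\dagger)$, and by Proposition \ref{poly} so do all subgroups of virtually polycyclic groups.
\end{proof}

\section{An Answer to the Doubling Question}\label{Double}

A metric is {\it doubling} if every ball can be covered by a bounded number of balls of half the radius. On a compact space, this is equivalent to a bound on the size of $r$-separated subsets of balls of radius $2r$, for $r\leq1$.

\begin{proposition}\label{MS} (\cite{MS20}, Proposition 4.5)
A visual metric for the standard cusped space is doubling if and only if every member of $\mathcal P$ is virtually nilpotent.
\end{proposition}

\begin{lemma}\label{valence}
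If $p$ is parabolic, then each component of $M-\{p\}$ contains $B-\{p\}$ for exactly one piece $B$ containing $p$. Hence the number of components is finite if and only if all edge groups at $p$ have finite index in $P_p$.
\end{lemma}
\begin{proof}
Let $x$ lie in the given component, and let $(c_i)$ be the chain from $x$ to $p$. Suppose it does not end at $p$, so that $c_i\to p$. For large $i$, inequality (\ref{min}) gives $d_V(c_i,p)\lesssim r_{c_i}$. By Lemma \ref{sep},
$$r_pr_{c_i}\lesssim d_V(c_i,p)^2\lesssim r_{c_i}d_V(c_i,p).$$
So $r_p\lesssim d_V(c_i,p)\to0$, a contradiction. Thus the chain ends at $p$. The piece containing its last two terms is as required, and it is unique by (P2). The last assertion follows because the pieces containing $p$ fall into finitely many $P_p$-orbits.
\end{proof}

\begin{proof} {\bf (Of Theorem \ref{doub})}

\medskip
\noindent{\bf Step 1.} {\it If some edge group has infinite index, then neither $d_L$ nor any linearly connected metric is doubling.}

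Let $d'$ be such a metric. By Lemma \ref{valence}, there is a point $p$ whose complement has infinitely many components. Each has $p$ in its closure. So given $n$ of them, for small $r$ each contains a point at $d'$-distance $r$ from $p$. By (\ref{through}), these $n$ points are $(r/L)$-separated. As $n$ is arbitrary, $d'$ is not doubling.

\medskip
From now on, assume all edge groups have finite index. Then there is a bound $N_0$ on the number of components of the complement of any point.

\medskip
\noindent{\bf Step 2.} {\it If $d_V$ is doubling, so is $d_L$.}

Let $r\leq1$, and let $Y$ be an $r$-separated subset of a ball of radius $2r$, both for $d_L$. Let $\eta>0$ be a small constant, chosen below. Since $d_V\leq d_L$ and $d_V$ is doubling, $Y$ is a union of boundedly many sets of $d_V$-diameter at most $\eta r$. So we may assume $Y$ is such a set. Fix $z\in Y$.

Let $x\neq y$ be in $Y$. By Theorem \ref{holder}, some term $p$ of the chain from $x$ to $y$ has $d_V(x,p)\gtrsim r$. If $\eta$ is small, then $p$ is interior, and $d_V(x,p)$, $d_V(y,p)$ and $r+d_V(z,p)$ are comparable. So (\ref{key}) gives $h_p(z,r)\gtrsim1/\eta$, with a constant independent of $\eta$.

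For distinct parabolic points $p$ and $q$ we have $(r+d_V(z,p))(r+d_V(z,q))\geq r\,d_V(p,q)$. Hence $h_p(z,r)h_q(z,r)\lesssim1$, by Lemma \ref{sep}. So if $\eta$ is small enough, the same point $p$ is obtained for all pairs in $Y$. It separates any two points of $Y$, and therefore $Y$ has at most $N_0$ points.

\medskip
\noindent{\bf Step 3.} {\it If $d_L$ is doubling, so is $d_V$.}

By Lemma \ref{valence}, each parabolic point $p$ lies in a piece $B$. The stabilizer of $(p,B)$ has finite index in $P_p$, so it acts cocompactly on $M-\{p\}$. By Lemmas \ref{edge} and \ref{equi}, there is $C_2\geq1$, independent of $(p,B)$, such that for each $y\neq p$ some $y'\in B-\{p\}$ has $D_p(y,y')\leq C_2$. Let $T=32C_2$.

Let $r\leq 1$, and let $Y$ be an $r$-separated subset of the ball of radius $2r$ about $z$, both for $d_V$. If $h_p(z,r)\leq T$ for all $p$, then by Lemma \ref{zoom} some translate of $Y$ is $1/(9C_T)$-separated. This bounds the size of $Y$.

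Otherwise $h_p(z,r)>T$ for some $p$. Choose a piece $B$ containing $p$, and put $\sigma=r+d_V(z,p)$. Then $\sigma^2/r_p<r/T$ and $\sigma/r_p<1/T$. Each $y\in Y-\{p\}$ has $d_V(y,p)\leq2\sigma$, so
$$d_V(y,y')\leq\frac{C_2\cdot2\sigma\,(2\sigma+d_V(y,y'))}{r_p}\leq\frac r8+\frac1{16}d_V(y,y').$$
Thus $d_V(y,y')\leq r/4$. The points $y'$ form an $(r/2)$-separated subset of $B$ of diameter at most $5r$. Their number is bounded, because $d_V=d_L$ on $B$.

\medskip
\noindent{\bf Step 4.} {\it If $d_V$ is doubling, then each $P_p$ is finitely generated and virtually nilpotent.}

The group $P_p$ contains an edge group of finite index, so it is finitely generated by Lemma \ref{edge}. Fix $x\neq p$. If $g,h\in P_p$ and $\|g\|,\|h\|\leq R$, then Lemma \ref{orbit} gives $d_V(gx,hx)\gtrsim R^{-2}$, unless $g^{-1}h$ lies in a fixed finite set. By doubling, the number of $g\in P_p$ with $\|g\|\leq R$ is bounded by a polynomial in $R$. By the last part of Lemma \ref{orbit}, an element of word length at most $2^n$ has $\|g\|\lesssim Q^n$. So $P_p$ has polynomial growth, and it is virtually nilpotent by Gromov's theorem \cite{Gro81}.

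\medskip
The statement about the standard cusped space now follows from Proposition \ref{MS}.
\end{proof}

\begin{example}
Let $s$ be a basis element of $P=\mathbb Z^2$, and let $G=F\ast_{[f_1,f_2]=s}P$, with $F$ free on $\{f_1,f_2\}$. As in the proof of Theorem \ref{counter}, the hypotheses of \cite[Theorem 1.1]{HM19} hold and the boundary is a tree of circles. The edge group $\langle s\rangle$ is undistorted and of infinite index in $P$. So for the standard cusped space, $d_V$ is doubling and $d_L$ is linearly connected, but no metric on $\partial(G,\{P\})$ has both properties.
\end{example}

\end{document}
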